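\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{amsthm,amsfonts}
\usepackage[centertags]{amsmath}
\usepackage[a4paper,margin=22mm]{geometry}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\w}{{\bf w}}
\newcommand{\p}{{\bf p}}
\newcommand{\spn}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The nonlinear complexity of random sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the almost sure growth of the $k$th-order nonlinear complexity of random sequences over $\F_q$ for all $k$ and $q$,
which proves a conjecture of Niederreiter and Xing, and we obtain essentially exact formulas for this complexity whenever $q \ne (k+1)^2$.
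\end{abstract}

\maketitle

\section{Introduction} \label{sein}

A complexity measure can serve as a test for pseudorandom sequences only if we know its value for truly random sequences. This paper is concerned
with the \emph{$k$th-order nonlinear complexity} $N_n^{(k)}(S)$ of Niederreiter and Xing~\cite{NX}. It is the length of the shortest feedback shift
register that produces the first $n$ terms of a sequence $S$ over $\F_q$ and whose feedback polynomial has degree at most $k$ in each variable.
For $k=q-1$ it is the \emph{maximum-order complexity} $M_n(S)$ of Jansen~\cite{Ja}.

The explicit constructions in~\cite{NX} have been improved and generalized several times (see \cite{CQT}, \cite{GOR}, \cite{LZF}, \cite{LXY}).
Much less is known about the random sequences against which these constructions are measured. It was shown in \cite[Theorem~5]{NX} that almost surely
\begin{equation} \label{eqnx}
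\liminf_{n \to \infty} \Big(N_n^{(k)}(S)-\frac{\log n}{\log (k+1)} \Big) \ge 0,
\end{equation}
and it was conjectured in \cite[Remark~4]{NX} that $N_n^{(k)}(S)/\log n$ converges almost surely to a positive constant $C_{q,k}$. Meidl and
Niederreiter~\cite{MN} extended~\eqref{eqnx} to multisequences. The case $k=q-1$ is a question about repeated blocks, where the answer $2\log_q n$ is familiar
from work on the expected value of $M_n(S)$ (see \cite{EM}, \cite{Ja}) and on sequence matching (see \cite{AW}). For $k<q-1$ we are not aware of
any progress on the conjecture.

We prove the conjecture for all $q$ and $1 \le k \le q-1$, with
$$
C_{q,k}=\max \Big\{ \frac{1}{\log (k+1)}, \frac{2}{\log q} \Big\}.
$$
In fact, we show much more (see Theorem~\ref{thma}). If $q>(k+1)^2$, then almost surely
$$
N_n^{(k)}(S)=\lceil \log_{k+1} n+o(1) \rceil ,
$$
so that a random sequence is generated by a register with barely enough coefficients. If $q<(k+1)^2$, then almost surely $N_n^{(k)}(S)=M_n(S)$ for all
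large $n$, so that the restriction on the degree costs nothing. For $q=(k+1)^2$ we obtain only $N_n^{(k)}(S)=2\log_q n+O(\log \log n)$.

The main task is to show that the blocks of $m$ consecutive terms of $S$ impose independent conditions on the feedback polynomials. For independent
random points of $\F_2^m$ and polynomials of bounded total degree, results of this type are due to Abbe, Shpilka, and Wigderson~\cite{ASW} and to
Bhandari, Harsha, Saptharishi, and Srinivasan~\cite{BHSS}. They express that Reed--Muller codes achieve capacity on the erasure channel, and a
capacity theorem for products of two long codes was proved recently in~\cite{PSZ}. In our problem the code is an $m$-fold product of a fixed
Reed--Solomon code and the points overlap, so these results do not apply. We do borrow two ideas from this area, namely bounds of the type of Wei's
generalized Hamming weights~\cite{We}, as used in~\cite{ASW}, and influences of variables, as used in~\cite{KKM}.

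Section~\ref{sede} contains the definitions and Section~\ref{sesu} some inequalities for subspaces of tensor powers. In Section~\ref{sera} we show that
few blocks are linearly dependent on earlier ones, and in Section~\ref{seli} we pass from few to none. The results on the nonlinear complexity are
deduced in Section~\ref{sepr}.

\section{Definitions} \label{sede}

We fix a prime power $q$ and an integer $k$ with $1 \le k \le q-1$, and we put
$$
r=k+1, \qquad \alpha =\frac{\log q}{\log r} \ge 1.
$$
Constants may depend on $q$ and $k$, and also on $\varepsilon$ where this parameter occurs.

\begin{definition} \label{denc} {\rm
Let $S=(s_i)_{i=1}^{\infty}$ be a sequence over $\F_q$ and let $n \in \N$. Following~\cite{NX}, we let $N_n^{(k)}(S)$ be the least $m \in \N$ such that
\begin{equation} \label{eqre}
s_{i+m}=f(s_i,\ldots,s_{i+m-1}) \qquad \mbox{for } 1 \le i \le n-m
\end{equation}
holds for some $f \in \F_q[x_1,\ldots,x_m]$ of degree at most $k$ in each variable, except that $N_n^{(k)}(S)=0$ if $s_1=\cdots =s_n=0$.
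We write $M_n(S)=N_n^{(q-1)}(S)$.}
\end{definition}

For $a \in \F_q$ put $v(a)=(1,a,\ldots,a^k) \in V:=\F_q^r$. Any $r$ of these $q$ vectors form a basis of $V$. For $x=(x_1,\ldots,x_m) \in \F_q^m$ put
$$
v(x)=v(x_1) \otimes \cdots \otimes v(x_m) \in V_m:=V^{\otimes m}, \qquad D=\dim V_m=r^m.
$$
Note that $D^{\alpha}=q^m$. The points $\w_i=(s_i,\ldots,s_{i+m-1})$ are called the \emph{windows} of $S$ of length $m$.

\begin{remark} \label{reli} {\rm
The complexity $N_n^{(k)}(S)$ is nondecreasing in $n$ and at least $M_n(S)$. By inserting dummy variables we see that~\eqref{eqre} can be solved for
every $m \in \N$ with $m \ge N_n^{(k)}(S)$. The admissible polynomials $f$ are exactly the linear forms in $v(x)$. Hence $N_n^{(k)}(S) \le m$ if
$v(\w_1),\ldots,v(\w_n)$ are linearly independent. If $M_n(S) \le m$, then equal windows in~\eqref{eqre} are followed by equal terms, and it suffices that the
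\emph{distinct} vectors among $v(\w_1),\ldots,v(\w_n)$ are linearly independent.}
\end{remark}

From now on the $s_i$ are independent and uniformly distributed in $\F_q$, and for convenience we use such terms also for $i \le 0$. Let $\cF_i$ be the
$\sigma$-algebra generated by the $s_l$ with $l<i$. The window $\w_i$ is uniformly distributed and independent of $\cF_i$.

\begin{definition} \label{denu} {\rm
For given $m$ and $n$, let $U$ be the span of $v(\w_1),\ldots,v(\w_n)$. For $1 \le i \le n$, let $U_i \subseteq U$ be the span of the $v(\w_l)$ with
$1 \le l \le i-m$, which is $\cF_i$-measurable. For a subspace $Z$ of $V_m$, the index $i$ is \emph{dependent modulo} $Z$ if $v(\w_i)$ lies in the span of
$Z$ and $v(\w_1),\ldots,v(\w_{i-1})$. We write $\nu(Z)$ for the number of such $i \le n$.}
\end{definition}

We have $\nu(Z)=n-\dim ((U+Z)/Z)$, and so
\begin{equation} \label{eqnu}
\nu(Z')-\nu(Z)=\dim ((U+Z) \cap Z')-\dim Z \ge 0 \qquad \mbox{for } Z \subseteq Z'.
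\end{equation}

The overlaps between windows are described as follows. A \emph{past} is a word $\p=(p_1,\ldots,p_{m-1})$ over $\F_q$. Given $\p$, we put
$$
x^{(j)}=(p_{m-j},\ldots,p_{m-1},x_1,\ldots,x_{m-j}) \qquad \mbox{for } x \in \F_q^m \mbox{ and } 1 \le j<m.
$$
For the past $\p_i=(s_{i-m+1},\ldots,s_{i-1})$ we thus have $\w_i^{(j)}=\w_{i-j}$. Since the first entry of each $v(a)$ is $1$, there is a linear map
$T_j:V_m \to V_m$ with $T_jv(x)=v(x^{(j)})$ for all $x$. Its rank is $r^{m-j}$, and so
\begin{equation} \label{eqga}
G_{\tau}:=\sum_{\tau <j<m} T_jV_m \quad \mbox{satisfies} \quad \dim G_{\tau} \le r^{-\tau}D.
\end{equation}

\begin{definition} \label{desc} {\rm
A \emph{subcube} $\Phi$ of $\F_q^m$ is obtained by fixing the values of some coordinates; the others are called \emph{free}. The span of the $v(x)$ with
$x \in \Phi$ is denoted by $\spn{\Phi}$. It has dimension $r^t$ if there are $t$ free coordinates. Let $\Phi_h(x)$ be the subcube of all points that agree
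with $x$ in the first $h$ coordinates. For a subspace $X$ of $V_m$ we put
$$
\rho(X,\Phi)=\frac{\dim (X \cap \spn{\Phi})}{\dim \spn{\Phi}}, \qquad \rho^*(X,\Phi)=\rho \Big(X+\sum_{j=1}^{m-1} T_j\spn{\Phi},\Phi \Big).
$$
}
\end{definition}

The dependence of $T_j$, $G_{\tau}$, and $\rho^*$ on the past is suppressed in the notation. Finally, for $I \subseteq \{1,\ldots,m\}$ and $b \in \F_q^I$,
let $x_{-I}$ be $x$ with the coordinates in $I$ deleted. Since $k \ge 1$, there is a linear map $\pi_{I,b}:V_m \to V_{m-|I|}$ with
$$
\pi_{I,b} \, v(x)=\prod_{t \in I} (x_t-b_t) \cdot v(x_{-I}) \qquad \mbox{for all } x \in \F_q^m.
$$

We use two standard tail bounds. A binomial random variable is at least $t$ with probability at most $2^{-t}$ if $t$ is at least six times its mean.
By McDiarmid's inequality~\cite{Mc}, a function of $N$ independent variables which changes by at most $c$ when one variable is changed deviates from
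its mean by at least $t$ with probability at most $2\exp (-2t^2/(Nc^2))$.

\section{Subspaces and subcubes} \label{sesu}

We need the following case of the theorem of Bourgain, Kahn, Kalai, Katznelson, and Linial \cite[Theorem~1]{BKKKL}. There is an absolute constant $c_0>0$
such that for every subset $\Delta$ of $\{1,\ldots,r\}^t$ of density $\rho$ there is a coordinate direction in which a proportion of at least
$c_0 \min \{\rho,1-\rho\} (\log t)/t$ of the lines meet both $\Delta$ and its complement.

\begin{lemma} \label{lesp}
Let $X$ be a subspace of $V_m$, let $\Phi$ be a subcube with $t \ge 1$ free coordinates, and put $\rho=\rho(X,\Phi)$. For a given free coordinate, let
$\Phi^a \subseteq \Phi$ be obtained by fixing its value to be $a \in \F_q$, and put $\rho_a=\rho(X,\Phi^a)$.\\
{\rm (i)} For every free coordinate and $1 \le \beta \le \alpha$ we have $q^{-1}\sum_a \rho_a^{\beta} \le \rho^{\beta}$.\\
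{\rm (ii)} If $q>r$ and $0<\theta \le \rho \le 1-\theta$, then for some free coordinate we have $q^{-1}\sum_a \rho_a \le \rho-\kappa (\log t)/t$, where
$\kappa=c_0\theta/(r(r+1))$.
\end{lemma}

\begin{proof}
(i) Arrange the $\rho_a$ as $y_1 \ge \cdots \ge y_q$ and put $y_{q+1}=0$. The space $\spn{\Phi}$ is the direct sum of any $r$ of the $\spn{\Phi^a}$, and so
$y_1+\cdots +y_r \le r\rho$. Furthermore, $(j/q)^{1/\beta} \le (j/q)^{1/\alpha} \le \min \{j,r\}/r$ for $1 \le j \le q$. Minkowski's inequality yields
$$
\Big(\frac{1}{q} \sum_{j=1}^q y_j^{\beta} \Big)^{1/\beta} \le \sum_{j=1}^q (y_j-y_{j+1}) \Big(\frac{j}{q} \Big)^{1/\beta}
\le \frac{y_1+\cdots +y_r}{r} \le \rho .
$$

(ii) We identify $\spn{\Phi}$ with $V_t$ and assume that $X \subseteq V_t$. Consider one coordinate and write its tensor factor first. Put
$X_a=\{y \in V_{t-1}:v(a) \otimes y \in X\}$, $X^{\circ}=\bigcap_a X_a$, and $\rho^{\circ}=r^{1-t}\dim X^{\circ}$. Let $A \subseteq \F_q$ with $|A|=r+1$.
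The vectors $v(a)$, $a \in A$, span $V$ and satisfy a unique linear relation up to scalars, with all coefficients nonzero. Hence the map
$\bigoplus_{a \in A} X_a \to X$, $(y_a) \mapsto \sum_a v(a) \otimes y_a$, has a kernel isomorphic to $\bigcap_{a \in A} X_a=X^{\circ}$. It follows that
$\sum_{a \in A} \rho_a \le r\rho+\rho^{\circ}$, and by averaging over $A$ we get
$$
\frac{1}{q} \sum_a \rho_a \le \rho-\frac{\rho-\rho^{\circ}}{r+1}.
$$
Now order the standard basis of $V_t$ lexicographically and let $\Delta \subseteq \{1,\ldots,r\}^t$ be the set of leading positions of the nonzero vectors
in $X$. Then $\Delta$ has density $\rho$. Since $V \otimes X^{\circ} \subseteq X$, the set $\Delta$ contains $\dim X^{\circ}$ full lines in the direction under
consideration. Thus, the proportion of lines in this direction that meet both $\Delta$ and its complement is at most $r(\rho-\rho^{\circ})$. By the theorem
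quoted above, $r(\rho-\rho^{\circ}) \ge c_0\theta (\log t)/t$ for some direction.
\end{proof}

Let $x$ be uniformly distributed in a subcube $\Phi_0$. Suppose that we reveal coordinates of $x$ one at a time, where the choice of the next coordinate and
the decision to stop depend only on the values seen so far. Let $\Phi$ be the subcube determined by the values known at the end. Then $x$ is conditionally
uniform in $\Phi$, and Lemma~\ref{lesp}(i) shows that
\begin{equation} \label{eqsm}
\E \, \rho(X,\Phi)^{\beta} \le \rho(X,\Phi_0)^{\beta} \qquad \mbox{for } 1 \le \beta \le \alpha .
\end{equation}
In particular, $\Pr [v(x) \in X] \le \rho(X,\Phi_0)^{\alpha}$. The next two lemmas give versions of~\eqref{eqsm} for $\rho^*$. In both of them the past is
fixed and arbitrary, and $x$ is uniformly distributed in $\F_q^m$.

\begin{lemma} \label{leel}
There is a constant $K \ge 1$ such that the following holds with $\Lambda(\sigma)=(2+\log (1/\sigma))^K$. Let $0<\sigma \le 1$, $0 \le u \le h \le m$, and
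$h \ge \log \Lambda(\sigma)$. Let $Z$ be a subspace of $V_m$ with $\dim Z \le \sigma D$. For each $x$, let $Z_x \supseteq Z$ be a subspace which depends only on
$x_1,\ldots,x_u$ and satisfies $\dim Z_x \le \dim Z+d$. Then
$$
\E \, \rho^*(Z_x,\Phi_h(x))^{\alpha} \le \Lambda(\sigma) \Big( \Big(\sigma+\frac{r^ud}{D} \Big)^{\alpha}+q^{-0.9h} \Big).
$$
\end{lemma}

\begin{proof}
Put $\tau=\lceil \log_r (1/\sigma) \rceil +1$, so that $\dim G_{\tau} \le \sigma D$, and let $J$ be the set of all $j$ with $1 \le j \le \min \{\tau,m-1\}$.
Choose a constant $\gamma>0$ such that Hamming balls of radius $\gamma h$ in $\F_q^h$ have at most $q^{0.1h}$ points. Call $x$ \emph{separated} if for each
$j \in J$ it differs from $x^{(j)}$ in more than $\gamma h$ of the first $h$ coordinates. Since $x-x^{(j)}$ is uniformly distributed, $x$ is separated except
with probability at most $\tau q^{-0.9h}$.

Put $\ell=\lceil (2q/\gamma) \log (2\tau) \rceil$. If $K$ is large enough, then $\ell \le \gamma h/2$. Choose an $\ell$-element subset $I$ of $\{1,\ldots,h\}$ and
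$b \in \F_q^I$ uniformly at random and write $\pi=\pi_{I,b}$. Call $(I,b)$ \emph{suitable} for $x$ if $\pi v(x) \ne 0$ and $\pi v(x^{(j)})=0$ for all $j \in J$.
Let $x$ be separated. The event $\pi v(x) \ne 0$ has probability $(1-1/q)^{\ell} \ge 2^{-\ell}$. Condition on it and draw the elements $t$ of $I$ one at a time.
At each draw we have $b_t=x_t^{(j)}$ with conditional probability at least $\gamma/(2q)$. Hence $\pi v(x^{(j)}) \ne 0$ has probability at most
$(1-\gamma/(2q))^{\ell} \le 1/(2\tau)$, and so $(I,b)$ is suitable with probability at least $2^{-\ell-1}$.

Let a bar denote the deletion of the coordinates in $I$. If $(I,b)$ is suitable for $x$, then $\pi$ maps $\spn{\Phi_h(x)}$ isomorphically onto
$\spn{\bar{\Phi}_h(x)}$ and annihilates $T_j\spn{\Phi_h(x)}$ for $j \in J$. Therefore
$$
\rho^*(Z_x,\Phi_h(x)) \le R_{I,b}(x):=\rho(\pi(Z_x+G_{\tau}),\bar{\Phi}_h(x)).
$$
Now fix any $(I,b)$. By~\eqref{eqsm}, the conditional expectation of $R_{I,b}(x)^{\alpha}$ given $x_1,\ldots,x_u$ is at most
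$$
\rho(\pi(Z_x+G_{\tau}),\bar{\Phi}_u(x))^{\alpha} \le \Big(\rho(\pi(Z+G_{\tau}),\bar{\Phi}_u(x))+\frac{r^{u+\ell}d}{D} \Big)^{\alpha}.
$$
Again by~\eqref{eqsm}, we have $\E \, \rho(\pi(Z+G_{\tau}),\bar{\Phi}_u(x))^{\alpha} \le (2\sigma r^{\ell})^{\alpha}$. Minkowski's inequality now gives
$\E \, R_{I,b}(x)^{\alpha} \le (2r^{\ell})^{\alpha}(\sigma+r^ud/D)^{\alpha}$. By averaging over $(I,b)$ we obtain
$$
\E \, \rho^*(Z_x,\Phi_h(x))^{\alpha} \le 2^{\ell+1}(2r^{\ell})^{\alpha} \Big(\sigma+\frac{r^ud}{D} \Big)^{\alpha}+\tau q^{-0.9h}.
$$
Both $2^{\ell+1}(2r^{\ell})^{\alpha}$ and $\tau$ are at most $\Lambda(\sigma)$ if $K$ is large enough.
\end{proof}

Lemma~\ref{leel} is useful only for small $\sigma$. The following bound has no extra factor. Its proof is modeled on the marker constructions of ergodic theory.

\begin{lemma} \label{lema}
For every $\eta>0$ there is an $h_0$ such that for $h_0 \le h \le m$ and every subspace $Z$ of $V_m$ we have
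$$
\E \, \rho^*(Z,\Phi_h(x)) \le \frac{\dim Z}{D}+\eta .
$$
\end{lemma}

\begin{proof}
Choose $\tau \in \N$ with $r^{-\tau} \le \eta/3$ and put $Z'=Z+G_{\tau}$. Fix $A \subseteq \F_q$ with $|A|=r$ and $0 \in A$. A \emph{marker} is a block of
$b$ consecutive zeros. Call a word $y \in A^{\ell}$ \emph{good} if it contains a marker and no marker ends in its last $\tau$ positions. The proportion of
words that are not good is at most $\tau r^{-b}+(1-r^{-b})^{\lfloor \ell/b \rfloor}$. We choose $b$ and then $\ell>\tau$ such that this is at most $\eta/3$.
Order $A^{\ell}$ in such a way that words whose last marker ends later come first and words without a marker come last.

Fix an interval of $\ell$ coordinates among the first $h$, and let $W_y$ be the subcube of all points that carry the word $y$ on this interval. Then
$V_m=\bigoplus_{y \in A^{\ell}} \spn{W_y}$. Let $X_y$ be the sum of $Z'$ and all $\spn{W_{y'}}$ with $y'$ preceding $y$. A telescoping sum shows that
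$\sum_y \dim (X_y \cap \spn{W_y})=\dim Z'$, and so the mean of $\rho(X_y,W_y)$ over $y \in A^{\ell}$ is $\dim Z'/D$.

Let $y$ be good, $x \in W_y$, and $1 \le j \le \tau$. In $x^{(j)}$ the last marker of $y$ has moved $j$ places to the right and is still inside the interval.
Since the $v(a)$ with $a \in A$ span $V$, the vector $v(x^{(j)})$ lies in the sum of the $\spn{W_{y'}}$ for which $y'$ has a marker in this new position.
All these $y'$ precede $y$. As $G_{\tau} \subseteq X_y$, we get $T_j\spn{W_y} \subseteq X_y$ for all $j$, and so
$\rho^*(Z,\Phi_h(x)) \le \rho(X_y,\Phi_h(x))$. If $x$ is uniformly distributed in $\bigcup_{y \in A^{\ell}} W_y$, then it follows from~\eqref{eqsm} that
\begin{equation} \label{eqpl}
\E \, \rho^*(Z,\Phi_h(x)) \le \frac{\dim Z'}{D}+\frac{\eta}{3} \le \frac{\dim Z}{D}+\frac{2\eta}{3}.
\end{equation}

Finally, take $L=\lfloor h/\ell \rfloor$ disjoint intervals and average the $L$ corresponding distributions of $x$. The density of this mixture with respect to
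the uniform distribution on $\F_q^m$ is an average of $L$ independent random variables with mean $1$ and variance at most $(q/r)^{\ell}$. Its $L^1$-distance
from $1$ is thus at most $((q/r)^{\ell}/L)^{1/2}$, which is at most $\eta/3$ for large $h$. Since~\eqref{eqpl} holds for the mixture and $0 \le \rho^* \le 1$,
the lemma follows.
\end{proof}

\section{The number of dependent windows} \label{sera}

In this section we assume that $q>r$. For a given past and $c=(c_1,\ldots,c_{\tau}) \in \F_q^{\tau}$ we put $A_c={\rm id}+\sum_{j=1}^{\tau} c_jT_j$.
The next lemma says that if a subspace $X \supseteq Z$ does not come close to containing any large space $A_c\spn{\Phi}$ modulo $Z$, then it causes hardly
any dependencies that are not already explained by $Z$.

\begin{lemma} \label{lege}
Let $0<\lambda<1$, $\eta>0$, and $\tau,h \in \N$, and let $m$ be sufficiently large in terms of these parameters. Fix a past and let $Z \subseteq X$ be
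subspaces of $V_m$ such that
\begin{equation} \label{eqge}
\dim ((X+Y)/X) \ge (1-\lambda) \dim ((Z+Y)/Z)-D^{2/3}
\end{equation}
whenever $Y=A_c\spn{\Phi}$ with $c \in \F_q^{\tau}$ and a subcube $\Phi$. Then for uniformly distributed $x \in \F_q^m$ we have
$$
\Pr [A_cv(x) \in X \mbox{ for some } c \in \F_q^{\tau}] \le \E \, \rho^*(Z,\Phi_h(x))^{\alpha}+\eta .
$$
\end{lemma}

\begin{proof}
Put $X_c=A_c^{-1}(X)$ and $Z_c=A_c^{-1}(Z)$. Then~\eqref{eqge} says that
\begin{equation} \label{eqg2}
1-\rho(X_c,\Phi) \ge (1-\lambda)(1-\rho(Z_c,\Phi))-D^{2/3}/\dim \spn{\Phi}.
\end{equation}
Fix a small $\theta>0$ and condition on $\Phi_0=\Phi_h(x)$. Starting from $\Phi=\Phi_0$, we repeat the following step as long as possible, but at most
$\lfloor m/4 \rfloor$ times: choose $c$ with $\theta<\rho(X_c,\Phi)<1-\theta$, reveal the coordinate of $x$ supplied by Lemma~\ref{lesp}(ii) for $X_c$, and
update $\Phi$. By both parts of Lemma~\ref{lesp}, each step lowers the sum $\sum_c \rho(X_c,\Phi) \in [0,q^{\tau}]$ by at least $\kappa (\log m)/m$ in
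conditional expectation. Hence the expected number of steps is at most $q^{\tau}m/(\kappa \log m)$. With probability $1-o(1)$ as $m \to \infty$, the final
subcube $\Phi$ therefore satisfies $\rho(X_c,\Phi) \le \theta$ or $\rho(X_c,\Phi) \ge 1-\theta$ for each $c$.

By~\eqref{eqsm}, the probability that $v(x) \in X_c$ for some $c$ of the first kind is at most $q^{\tau}\theta$. Suppose that there is a $c$ of the second kind.
Since $\dim \spn{\Phi} \ge r^{-h}D^{3/4}$, it follows from~\eqref{eqg2} that $\rho(Z_c,\Phi) \ge 1-\theta'$ for large $m$, where $\theta'=2\theta/(1-\lambda)$. Now
$$
Z_c \cap \spn{\Phi} \subseteq Y_0:=Z+\sum_{j=1}^{m-1} T_j\spn{\Phi_0},
$$
and so $\rho(Y_0,\Phi) \ge 1-\theta'$. By~\eqref{eqsm} and Markov's inequality, this happens with probability at most
$(1-\theta')^{-\alpha}\rho(Y_0,\Phi_0)^{\alpha}=(1-\theta')^{-\alpha}\rho^*(Z,\Phi_0)^{\alpha}$. It remains to choose $\theta$ small enough and to average over $\Phi_0$.
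\end{proof}

To arrange for~\eqref{eqge}, we enlarge $Z$ to an extremal subspace, in the manner of the Harder--Narasimhan filtration.

\begin{theorem} \label{thra}
Let $q>r$, $0<\varepsilon<1$, $0<\sigma \le 1$, and $n=\lfloor (1-\varepsilon)D \rfloor$. If $m$ is sufficiently large in terms of $\varepsilon$ and $\sigma$,
then every subspace $Z$ of $V_m$ with $\dim Z \le \sigma D$ satisfies
$$
\E \, \nu(Z) \le (8/\varepsilon)^{\alpha}\Lambda(\sigma)\sigma^{\alpha}n.
$$
\end{theorem}

\begin{proof}
Put $\lambda=1-\varepsilon/3$ and $\lambda'=1-2\varepsilon/3$. Fix $\tau,h \in \N$ and $\eta>0$, and let $Z$ be an arbitrary subspace of $V_m$. For each past $\p$,
choose a subspace $Z_{\p}$ which maximizes $\E \, \nu(Z_{\p})-\lambda \dim Z_{\p}$ among all subspaces containing $Z+G_{\tau}$, where $G_{\tau}$ is formed with $\p$.
These subspaces are not random. We first show that for large $m$, uniformly in $Z$,
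\begin{equation} \label{eqst}
\E \, \nu(Z) \le n \Big(\max_{\p} \E \, \rho^*(Z_{\p},\Phi_h(x))^{\alpha}+2\eta \Big).
\end{equation}
For any fixed subspace $Y$, the choice of $Z_{\p}$ implies that
\begin{eqnarray*}
\E \dim ((U+Z_{\p}+Y)/(U+Z_{\p})) & = & \dim ((Z_{\p}+Y)/Z_{\p})-\E (\nu(Z_{\p}+Y)-\nu(Z_{\p})) \\
& \ge & (1-\lambda) \dim ((Z_{\p}+Y)/Z_{\p}).
\end{eqnarray*}
A change of one term of $S$ affects at most $m$ windows, and so it changes the dimension on the left by at most $2m$. By McDiarmid's inequality, this dimension
deviates from its mean by $D^{2/3}$ or more with probability at most $2\exp (-D^{1/3}/(4m^2))$. There are at most $(q+1)^{2m+\tau}$ triples $(\p,c,\Phi)$.
Hence, with probability at least $1-\eta$, condition~\eqref{eqge} holds for all $\p$ with $Z_{\p}$ and $U+Z_{\p}$ in the roles of $Z$ and $X$. It then holds also with
$X=U_i+Z_{\p}$, and the latter event is $\cF_i$-measurable. If $i$ is dependent modulo $Z$ and $\p=\p_i$, then $A_cv(\w_i) \in U_i+Z_{\p}$ for some $c$, since
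$v(\w_{i-j}) \in G_{\tau}$ for $\tau<j<m$. We apply Lemma~\ref{lege} conditionally on $\cF_i$ and sum over $i$ to get~\eqref{eqst}.

Next we show that
\begin{equation} \label{eqgm}
\Gamma:=\max_Z \, (\E \, \nu(Z)-\lambda' \dim Z)=o(D) \qquad \mbox{as } m \to \infty .
\end{equation}
Let $Z$ attain the maximum. Then
$$
\E \, \nu(Z_{\p})-\lambda' \dim Z_{\p} \le \E \, \nu(Z)-\lambda' \dim Z.
$$
On the other hand, by comparing $Z_{\p}$ with $Z+G_{\tau}$ and using~\eqref{eqnu} and~\eqref{eqga}, we get
\begin{equation} \label{eqcp}
\E \, \nu(Z_{\p})-\lambda \dim Z_{\p} \ge \E \, \nu(Z)-\lambda \dim Z-r^{-\tau}D.
\end{equation}
Subtraction yields $\dim Z_{\p} \le \dim Z+(3/\varepsilon)r^{-\tau}D$. We take $h=h_0$ from Lemma~\ref{lema}. Then~\eqref{eqst} gives
$$
\E \, \nu(Z) \le (1-\varepsilon)\dim Z+((3/\varepsilon)r^{-\tau}+3\eta)D.
$$
Since $1-\varepsilon<\lambda'$ and since $\tau$ and $\eta$ are arbitrary, this proves~\eqref{eqgm}.

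Now let $\dim Z \le \sigma D$ and choose $\tau$ with $r^{-\tau} \le \sigma$. Inequality~\eqref{eqcp} is valid for every $Z$, and so
$$
\lambda \dim Z_{\p} \le \E \, \nu(Z_{\p})+2\sigma D \le \lambda' \dim Z_{\p}+\Gamma+2\sigma D.
$$
By~\eqref{eqgm} we have $\dim Z_{\p} \le 7\sigma D/\varepsilon$ for large $m$. We apply Lemma~\ref{leel} to $Z_{\p}$, with $u=d=0$ and with $\min \{1,7\sigma/\varepsilon\}$ in
place of $\sigma$. For $h \ge \log \Lambda(\sigma)$ we obtain from~\eqref{eqst} that
$$
\E \, \nu(Z) \le n \big(\Lambda(\sigma)(7\sigma/\varepsilon)^{\alpha}+\Lambda(\sigma)q^{-0.9h}+2\eta \big).
$$
The result follows by choosing $h$ large and $\eta$ small.
\end{proof}

\section{Linear independence of the windows} \label{seli}

The proof of the following theorem is an induction on the dimension of $Z$. A bound for $\nu$ on subspaces of a given dimension shows that $U$ has a small
intersection with the span of each subcube of comparable dimension. By Lemma~\ref{leel}, this leads to a better bound for $\nu$ on smaller subspaces.

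\begin{theorem} \label{thli}
There is a constant $K_1$ such that in each of the following cases the vectors $v(\w_1),\ldots,v(\w_n)$ are linearly independent with probability
$1-O(m^{-2})$:\\
{\rm (i)} $q>r^2$ and $n=\lfloor (1-\varepsilon)r^m \rfloor$ with fixed $0<\varepsilon<1$;\\
{\rm (ii)} $q \le r^2$ and $n=\lfloor m^{-K_1}q^{m/2} \rfloor$.
\end{theorem}

\begin{proof}
Put $K_2=K+\alpha(K+4)$ and $K_1=K_2+2$, and let $m$ be large. In both cases we have $n \le D$ and $n \le q^{m/2}$. Fix a constant $C \ge 12 \cdot 2^{\alpha+1}$, with
$C \ge 2(8/\varepsilon)^{\alpha}$ in case~(i). For a constant $0<\sigma_0 \le 1$ to be specified, put
$$
\sigma_j=4^{-j}\sigma_0, \qquad B_j=C\Lambda(\sigma_j)\sigma_j^{\alpha}n, \qquad \delta_j=\max_{\dim Z \le \sigma_jD} \Pr [\nu(Z)>B_j].
$$
Let $J$ be the largest index with $n\sigma_J^{\alpha} \ge m^4$. Then $J=O(m)$ and $\sigma_J \ge n^{-1/\alpha} \ge D^{-1/2}$. We claim that $\sigma_0$ can be chosen such that
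$\delta_0 \le 2^{-m^3}$ and
\begin{equation} \label{eqco}
4^{\alpha}rC\Lambda(\sigma_j)\sigma_j^{\alpha-2}n/D \le 1 \qquad \mbox{for } 1 \le j \le J.
\end{equation}
In case~(i) we have $\alpha>2$, and so~\eqref{eqco} holds if $\sigma_0$ is small enough. Theorem~\ref{thra} gives $\E \, \nu(Z) \le B_0/2$ for $\dim Z \le \sigma_0D$,
and the bound on $\delta_0$ follows from McDiarmid's inequality. In case~(ii) we take $\sigma_0=1$, so that $B_0 \ge n$ and $\delta_0=0$. Here $\alpha \le 2$, hence
$$
\sigma_j^{\alpha-2}n/D \le n^{2/\alpha}/D=(n^2q^{-m})^{1/\alpha} \le m^{-K_1}.
$$
Since $\Lambda(\sigma_j)=O(m^K)$, we again get~\eqref{eqco}.

Now let $1 \le j \le J+1$ and $\dim Z \le \sigma_jD$. Choose $u$ with $\sigma_j/r<r^{-u} \le \sigma_j$. For a past $\p$ and $x \in \F_q^m$ put
$$
\Psi(\p,x)=\spn{\Phi_u(x)}+\sum_{l=1}^{m-1} T_l\spn{\Phi_u(x)}.
$$
Since $\dim T_l\spn{\Phi_u(x)}=\max \{r^{m-u-l},1\}$, we have $\dim \Psi(\p,x) \le 2r^{m-u}+m \le 3\sigma_jD$. Thus $\dim (Z+\Psi(\p,x)) \le \sigma_{j-1}D$.
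Let $\cE$ be the event that $\nu(Z+\Psi(\p,x)) \le B_{j-1}$ for all $\p$ and $x$. It fails with probability at most $q^{2m}\delta_{j-1}$. By~\eqref{eqnu}, it is
contained in the $\cF_i$-measurable event $\cE_i$ that all spaces
$$
Z_x=(U_i+Z) \cap (Z+\Psi(\p_i,x)), \qquad x \in \F_q^m,
$$
have dimension at most $\dim Z+B_{j-1}$.

If $i$ is dependent modulo $Z$, then $v(\w_i)-\sum_{l=1}^{m-1} c_lv(\w_{i-l}) \in U_i+Z$ for suitable $c_l \in \F_q$. This vector lies also in $\Psi(\p_i,\w_i)$, and so
$\rho^*(Z_x,\{x\})=1$ for $x=\w_i$ and the past $\p_i$. Given $\cF_i$, the space $Z_x$ depends only on $x_1,\ldots,x_u$. Lemma~\ref{leel} with $h=m$ therefore shows that on
$\cE_i$ we have
\begin{equation} \label{eqon}
\Pr [i \mbox{ is dependent modulo } Z \mid \cF_i] \le \Lambda(\sigma) \Big( \Big(\sigma+\frac{rB_{j-1}}{\sigma_jD} \Big)^{\alpha}+q^{-0.9m} \Big)
\end{equation}
for every $\sigma \in [1/D,1]$ with $\dim Z \le \sigma D$.

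First let $j \le J$ and take $\sigma=\sigma_j$. By~\eqref{eqco} we have $rB_{j-1}/(\sigma_jD) \le \sigma_j$, and furthermore $\sigma_j^{\alpha} \ge q^{-m/2}$. Hence the right-hand
side of~\eqref{eqon} is at most $P:=2^{\alpha+1}\Lambda(\sigma_j)\sigma_j^{\alpha}$. The event that $\cE_i$ holds and $i$ is dependent modulo $Z$ is $\cF_{i+m}$-measurable.
In each residue class modulo $m$, the number of such $i$ is thus stochastically dominated by a binomial random variable with mean at most $2nP/m \le B_j/(6m)$. As
$B_j/m \ge m^3$, we obtain
$$
\delta_j \le q^{2m}\delta_{j-1}+m2^{-m^3} \qquad \mbox{for } 1 \le j \le J,
$$
and so $\delta_J \le q^{O(m^2)}2^{-m^3}$.

Finally, take $j=J+1$, $Z=0$, and $\sigma=1/D$. By the choice of $J$ we have $B_J=O(m^{K+4})$ and $(\sigma_{J+1}D)^{-\alpha} \le 4^{\alpha}nq^{-m}$. Summing~\eqref{eqon} over $i$
yields
$$
\Pr [\nu(0)>0] \le q^{2m}\delta_J+O\big(m^{K_2}(n^2q^{-m}+q^{-0.4m})\big).
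$$
In case~(i) we have $n^2q^{-m} \le (r^2/q)^m$, and in case~(ii) we have $n^2q^{-m} \le m^{-2K_1}$. This completes the proof.
\end{proof}

For $q<r^2$ we can go past the point at which windows begin to repeat.

\begin{theorem} \label{thdi}
Let $q<r^2$ and $n=\lceil m^2q^{m/2} \rceil$. Then with probability $1-O(m^{-2})$ the distinct vectors among $v(\w_1),\ldots,v(\w_n)$ are linearly independent.
\end{theorem}

\begin{proof}
There is a constant $\delta>0$ with $n \le D^{1-3\delta}$ for large $m$. Put $L=\lceil 1/\delta \rceil$. All indices below are taken from $\{1,\ldots,n\}$, and a set $I$ of
coordinates is called \emph{small} if $|I| \le 3m^{3/4}$.

A Hamming ball of radius $2\sqrt{m}$ in $\F_q^m$ has $q^{o(m)}$ points, and $\w_i-\w_j$ is uniformly distributed for $i \ne j$. Hence, except with probability
$$
nmq^{-m+o(m)}+n^3q^{-2m+o(m)}=q^{-m/2+o(m)},
$$
no two overlapping windows are within distance $2\sqrt{m}$ of each other, and no three nonoverlapping windows are pairwise within this distance. Then for each $j$
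there is at most one $l \ne j$ for which $\w_l$ is within distance $\sqrt{m}$ of $\w_j$. We call this event $\cE$.

We claim that on $\cE$, for any $j$ and any collection of at most $2mL$ windows different from $\w_j$, there is a map $\pi_{I,b}$ with small $I$ which annihilates the vectors of
these windows but not $v(\w_j)$. One coordinate suffices for the window close to $\w_j$, if there is one. Put each other coordinate $t$ into $I$ independently with probability
$m^{-1/4}$, and choose $b_t$ uniformly among the elements different from the $t$th coordinate of $\w_j$. Then $I$ is small with probability at least $1/2$, and each remaining
window fails to be annihilated with probability at most $(1-m^{-1/4}/q)^{\sqrt{m}-1}=o(1/m)$. This proves the claim.

For a set $R$ of indices, let $R^+$ be the set of all $l$ with $|l-j|<m$ for some $j \in R$. We define sets $\cK_t(R)$ recursively. Let $\cK_0(R)$ be the set of all
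$j \notin R^+$. Let $\cK_{t+1}(R)$ be the set of all $j \notin R^+$ such that, for some small $I$, the vector $v((\w_j)_{-I})$ lies in the span of the $v((\w_l)_{-I})$ with
$l \in \cK_t(R \cup \{j\})$. By induction, $\cK_t(R)$ is determined by the windows $\w_l$ with $l \notin R^+$. In particular, the span in this definition is independent of $\w_j$.
There are $D^{o(1)}$ small sets $I$, and each has $r^{|I|}=D^{o(1)}$. Thus~\eqref{eqsm} with $\beta=1$ gives
$$
\max_R \E \, |\cK_{t+1}(R)| \le nD^{-1+o(1)} \max_R \E \, |\cK_t(R)| \le D^{-2\delta} \max_R \E \, |\cK_t(R)|.
$$
It follows that $\cK_L(\emptyset)$ is nonempty with probability at most $nD^{-2\delta L} \le 1/D$.

Suppose that $\cE$ holds and that $\sum_{l \in Q} c_lv(\w_l)=0$, where $Q \ne \emptyset$, the $c_l$ are nonzero, and the $\w_l$, $l \in Q$, are distinct. We show by induction on $t$ that
$Q \setminus R^+ \subseteq \cK_t(R)$ whenever $|R|+t \le L$. This is clear for $t=0$. Let $|R|+t+1 \le L$ and $j \in Q \setminus R^+$, and put $R_1=R \cup \{j\}$. By the claim, there
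is a map $\pi_{I,b}$ with small $I$ which annihilates $v(\w_l)$ for all $l \in Q \cap R_1^+$ with $l \ne j$, but not $v(\w_j)$. When we apply it to the relation, we find that
$v((\w_j)_{-I})$ lies in the span of the $v((\w_l)_{-I})$ with $l \in Q \setminus R_1^+ \subseteq \cK_t(R_1)$. Hence $j \in \cK_{t+1}(R)$. In particular $Q \subseteq \cK_L(\emptyset)$, and the
theorem follows.
\end{proof}

\section{The almost sure behavior of the nonlinear complexity} \label{sepr}

We can now prove our main result. Almost every refers to the product of the uniform probability measures on $\F_q$.

\begin{theorem} \label{thma}
Let $1 \le k \le q-1$. Then almost every sequence $S$ over $\F_q$ has the following properties.\\
{\rm (i)} If $q>(k+1)^2$, then for every $0<\varepsilon<1$ and all sufficiently large $n$ we have
$$
\lceil \log_{k+1} ((1-\varepsilon)n) \rceil \le N_n^{(k)}(S) \le \lceil \log_{k+1} ((1+\varepsilon)n) \rceil .
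$$
{\rm (ii)} If $q<(k+1)^2$, then $N_n^{(k)}(S)=M_n(S)$ for all sufficiently large $n$.\\
{\rm (iii)} If $q \le (k+1)^2$, then $N_n^{(k)}(S)=2\log_q n+O(\log \log n)$.
\end{theorem}

\begin{proof}
We begin with the two known sources of lower bounds. The first is the counting argument of~\cite{NX}. A solution of~\eqref{eqre} is determined by $f$ and $s_1,\ldots,s_m$, and so
$\Pr [N_n^{(k)}(S) \le m] \le q^{r^m+m-n}$. This is $q^{-m}$ for $n=r^m+2m$.

The second is the occurrence of repeated blocks. Let $n=\lceil m^2q^{m/2} \rceil$ and take $\lfloor n/(m+1) \rfloor$ disjoint blocks of length $m+1$ from $s_1,\ldots,s_n$. If two of them
agree in their first $m$ terms but not in the last one, then $M_n(S)>m$. For each pair of blocks this event has probability $(q-1)q^{-m-1}$ and depends only on the difference of the
blocks, and so these events are pairwise independent. The expected number of such pairs has order of magnitude $m^2$. Chebyshev's inequality yields $\Pr [M_n(S) \le m]=O(m^{-2})$.

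By the Borel--Cantelli lemma, almost every $S$ has the property that for all large $m$
\begin{equation} \label{eqlb}
N_n^{(k)}(S)>m \ \mbox{ for } n \ge r^m+2m \qquad \mbox{and} \qquad M_n(S)>m \ \mbox{ for } n \ge m^2q^{m/2}.
\end{equation}
In particular, both complexities tend to infinity with $n$. In the same way, for almost every $S$ the applicable conclusions of Theorems~\ref{thli} and~\ref{thdi} hold for all large $m$,
where we use Theorem~\ref{thli}(i) for each rational $\varepsilon$. Fix such an $S$ and let $n$ be large.

(i) With $m=N_n^{(k)}(S)$ we get $n<r^m+2m$ from~\eqref{eqlb}, which implies the lower bound. For the upper bound, put $m=\lceil \log_r ((1+\varepsilon)n) \rceil$ and choose a rational
$\varepsilon'>0$ with $(1-\varepsilon')(1+\varepsilon) \ge 1$. Then $n \le (1-\varepsilon')r^m$, and so $N_n^{(k)}(S) \le m$ by Theorem~\ref{thli}(i) and Remark~\ref{reli}.

(ii) With $m=M_n(S)$ we get $n<m^2q^{m/2}$ from~\eqref{eqlb}. Theorem~\ref{thdi} and Remark~\ref{reli} show that $N_n^{(k)}(S) \le m$. The reverse inequality is trivial.

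(iii) By Theorem~\ref{thli}(ii) and Remark~\ref{reli} we have $N_n^{(k)}(S) \le m$ as soon as $n \le m^{-K_1}q^{m/2}$. Hence $N_n^{(k)}(S) \le 2\log_q n+O(\log \log n)$. For $m=M_n(S)$ we
have $q^{m/2}>n/m^2$ and $m=O(\log n)$, and so $N_n^{(k)}(S) \ge m \ge 2\log_q n-O(\log \log n)$.
\end{proof}

\begin{corollary} \label{coco}
Let $1 \le k \le q-1$. Then for almost every sequence $S$ over $\F_q$ we have
$$
\lim_{n \to \infty} \frac{N_n^{(k)}(S)}{\log n}=\max \Big\{ \frac{1}{\log (k+1)}, \frac{2}{\log q} \Big\}.
$$
\end{corollary}

\begin{proof}
This follows from parts (i) and (iii) of Theorem~\ref{thma}.
\end{proof}

\begin{remark} \label{resh} {\rm
For $q>(k+1)^2$, Theorem~\ref{thma}(i) says that $N_n^{(k)}(S)=\lceil \log_{k+1} n \rceil$ unless $n$ is within a factor $1+o(1)$ of a power of $k+1$. Consequently, the limit inferior
in~\eqref{eqnx} is almost surely equal to $0$ and the corresponding limit superior is equal to $1$. For $q<(k+1)^2$, Corollary~\ref{coco} shows that the coefficient $1/\log (k+1)$
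in~\eqref{eqnx} is not best possible.}
\end{remark}

\begin{remark} \label{reop} {\rm
Parts (i) and (ii) of Theorem~\ref{thma} suggest that almost surely
$$
N_n^{(k)}(S)=\max \, \{M_n(S),\lceil \log_{k+1} n+o(1) \rceil \}
$$
also for $q=(k+1)^2$. We have not proved this. In that case $\alpha=2$, and condition~\eqref{eqco} forces us to give up a power of $m$ in the number of windows, which accounts for the
error term $O(\log \log n)$.}
\end{remark}

\end{document}
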